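\documentclass[reqno,12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\TT}{\mathbb T}
\newcommand{\cov}{\mathsf C}\newcommand{\ct}{\mathfrak c}
\newcommand{\cE}{\mathcal E}\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}\newcommand{\cL}{\mathcal L}
\newcommand{\dG}{\mathrm d\Gamma}\newcommand{\dirac}{\bm\delta}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\size}{size}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Hyp}[Th]{Hypothesis}
\theoremstyle{remark}
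\newtheorem{rk}[Th]{Remark}

\title{Ultraviolet Renormalization of a Dirac Sea with Coulomb Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{center}\textbf{Abstract}\end{center}
We study two flavours of fermions with a filled Dirac sea on a torus, interacting through the instantaneous Coulomb potential, with all pair creation terms retained. In three dimensions this is no-photon quantum electrodynamics, and in two dimensions it describes graphene multilayers. The one-particle energy is assumed to grow like $|k|^z$. For every $z>1$ and every value of the charge, we prove that lattice Hamiltonians converge to an interacting renormalized Hamiltonian, in norm resolvent sense after an identification of Hilbert spaces. Only the energy, the mass and the velocity are renormalized. In three dimensions the result comes arbitrarily close to the relativistic exponent $z=1$, at which the limit is expected to be free. In two dimensions we also treat $z=1$, for potentials $|x|^{-s}$ with $s<1$.

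\section{Introduction and Main Result}

When the transverse photons are left out of quantum electrodynamics in the Coulomb gauge, what remains is a Dirac field whose charge density interacts with itself through the Coulomb potential. This model is known as no-photon QED \cite{CI,HLSo}. Its two-dimensional versions are the standard models of graphene and of its multilayers. The interaction creates pairs of arbitrarily large momentum from the vacuum, so the formal Hamiltonian is not an operator on Fock space.

Rigorous work on the model has concentrated on mean-field approximations. Hainzl, Lewin and Solovej \cite{HLSo} analyse the Hartree--Fock approximation at fixed ultraviolet cutoff; see \cite{HLSp} for graphene. In the reduced mean-field model, every external charge becomes completely screened when the cutoff is removed \cite{HLSe}. In line with Landau's zero charge argument, one therefore does not expect an interacting limit for the three-dimensional Dirac operator itself. Gravejat, Lewin and S\'er\'e \cite{GLS} replaced this operator by one growing like $|k|^z$, for an arbitrary $z>1$, which makes the reduced mean-field model finite. It does not make the many-body problem finite. With a momentum cutoff $N$ in dimension $d$, power counting at order $\ell$ gives a vacuum energy $N^{d+z-\ell(z-1)}$ and a mass shift $N^{z-\ell(z-1)}$. The number of divergent orders tends to infinity as $z\downarrow1$.

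Ultraviolet cutoffs have been removed from other fermionic models at weak coupling, by convergent expansions. We refer to \cite{GK,FMRS} for the Gross--Neveu model, to \cite{DFG} for subcritical quartic models and to \cite{FMR} for massive QED in two space-time dimensions. Ultraviolet stability of weakly coupled QED in three space-time dimensions is proved in \cite{Di}, and graphene coupled to photons is treated order by order in \cite{GMP}. For the present model with $z<d$, Dyson's argument \cite{Dy} indicates that perturbation theory diverges at every coupling. We know of no earlier construction of the model in the range $1<z\le2$, even at weak coupling.

In this paper we construct it for all $z>1$ and all couplings, by combining two facts. First, the fermion determinant is positive. This gives Gaussian domination, and with it bounds of free-field size on all correlations, at all scales. Second, perturbation theory of a fixed finite order is accurate to any prescribed power of $1/N$ at momenta above $N^\eta$, however small $\eta>0$ is. Together they show that a change of regularization shifts the energy by a constant and otherwise has an effect $O(N^{-\varepsilon})$. The strongly coupled momenta below $N^\eta$ are never expanded.

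The ingredients have precedents. Positivity of the two-flavour determinant is the basis of Monte Carlo studies of graphene \cite{BRS}, and Gaussian domination for charge symmetric systems goes back to \cite{FP}. Our perturbative estimates use the flow equation method \cite{Po,KKS}, with a mass-type regulator as in \cite{We}. Truncating the flow and treating the remainder separately is an idea from \cite{Du,DFG,GM}, and the use of a priori bounds to close Schwinger--Dyson equations appears in \cite{BFS}.

\subsection{The model}

We fix
\[
d\in\{2,3\},\qquad d-2\le s\le1,\qquad \delta:=z-s>0,\qquad \alpha>0 .
\]
The potential will behave like $|x|^{-s}$, or like $-\log|x|$ if $s=0$. The one-particle energy is a smooth function $h$ on $\RR^d$ with values in the Hermitian $\nu\times\nu$ matrices.

\begin{Hyp}[Dispersion relation]\label{hyp}
There is a Hermitian matrix $B$ such that:
\begin{enumerate}
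\item[(i)] $|\partial^\gamma h(k)|\le C_\gamma(1+|k|)^{z-|\gamma|}$ for all multi-indices $\gamma$.
\item[(ii)] $|(h(k)+rB)^{-1}|\le C(|k|^z+r)^{-1}$ whenever $r\ge0$ and $|k|^z+r\ge C$.
\item[(iii)] There are a unitary and an anti-unitary map of $\CC^\nu$, each of which commutes with $B$ and conjugates $h(k)$ into $h(-k)$.
\end{enumerate}
\end{Hyp}

There are two flavours, with one-particle energies $h$ and $-h$. Throughout, a $\nu\times\nu$ symbol $K$ acts on the two flavours as $K\oplus(-K)$.

\begin{Ex}
In both examples, $-h$ is conjugate to $h$ by a constant unitary matrix, so the two flavours are identical.

(1) Let $d=3$, $s=1$ and $h=(k\cdot\Gamma+m\Gamma_4)(1+|k|^2)^{(z-1)/2}$, with Dirac matrices $\Gamma_i$ and $B=\Gamma_4$. This is no-photon QED with a Dirac operator of the type used in \cite{GLS}.

(2) Let $d=2$, and let $h_n$ be the off-diagonal Hermitian $2\times2$ matrix with lower entry $(k_1+ik_2)^n$. Take $h(k)=h_n(k)\oplus\overline{h_n(-k)}$, $B=\sigma_3\oplus\sigma_3$ and $z=n$. For $n\ge2$ and $s=1$, this is the continuum model of bilayer \cite{MF} or rhombohedral $n$-layer graphene, with spin, two valleys and the Coulomb interaction. For $n=1$ it is the planar Dirac field, and every $s\in[0,1)$ is allowed.
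\end{Ex}

Let $\TT^d=\RR^d/2\pi\ZZ^d$ and let $\TT_N\subset\TT^d$ be the lattice of spacing $2\pi/N$. We write $\int dx=(2\pi/N)^d\sum_x$. A convolution kernel is identified with its symbol, a function of $k\in\ZZ^d/N\ZZ^d$.

A \emph{cutoff function} is a smooth non-increasing function on $[0,\infty)$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Given a cutoff function $\phi$, we set $\phi_N(k)=\phi(8|k|/N)$ and
\[
h_N=\phi_Nh+(1-\phi_N)N^zB,\qquad \widehat V(k)=\alpha\phi_N(k)|k|^{s-d},\qquad \widehat V(0)=0 .
\]
Let $\psi_N(x)$ be the $2\nu$ annihilation operators at $x\in\TT_N$, acting on the Fock space $\mathcal F_N$, and let $\rho(x)=\frac12\sum_a[\psi_{N,a}^*(x),\psi_{N,a}(x)]$. The regularized Hamiltonian is
\begin{equation}\label{HN}
H_N=\dG(h_N+\ct_N)+\frac12\iint V(x-y)\rho(x)\rho(y)\,dx\,dy .
\end{equation}
The counter-term is a mass term plus a velocity term,
\[
\ct_N(k)=M^0_N+\phi_N(k)\sum_{i=1}^dk_iM_N^i,
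\]
with Hermitian matrices $M^i_N$. For $f\in L^2(\TT^d;\CC^{2\nu})$, the field $\psi_N(f)$ is formed with the Fourier modes $|k|<N/2$ of $f$.

\subsection{The continuum limit, the main result}

\begin{Th}[Renormalized Hamiltonian]\label{main}
Assume Hypothesis~\ref{hyp}. The matrices $M^i_N$ can be chosen, as polynomials in $\alpha$ of degree at most $z/\delta$, so that the following holds for every $\alpha>0$. There are a Hilbert space $\mathcal H$, a self-adjoint operator $H\ge0$ on $\mathcal H$, a representation $\psi$ on $\mathcal H$ of the canonical anti-commutation relations over $L^2(\TT^d;\CC^{2\nu})$, and isometries $J_N\colon\mathcal F_N\to\mathcal H$ with these properties, where $E_N=\inf\sigma(H_N)$.
\begin{enumerate}
\item[(1)] $J_N(H_N-E_N+1)^{-1}J_N^*\to(H+1)^{-1}$ in norm. For all $\beta>0$, $J_Ne^{-\beta(H_N-E_N)}J_N^*\to e^{-\beta H}$ in trace norm.
\item[(2)] $J_N\psi_N(f)J_N^*\to\psi(f)$ strongly for every $f$, together with the adjoints.
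\item[(3)] The limit is interacting: for every $\beta$, the four-point Schwinger function of the Gibbs state violates Wick's rule.
\end{enumerate}
Up to unitary equivalence, $(H,\psi)$ does not depend on $\phi$.
\end{Th}

In particular, all excitation energies converge with their multiplicities, and so do the thermal correlation functions at real times.

\begin{rk}
A torus of any other side length is covered by rescaling. We do not take the infinite volume limit, and we do not treat a single flavour, for which our positivity argument is unavailable. The isometries $J_N$ are present because $\psi$ is not expected to be a Fock representation when $z$ is close to $s$.
\end{rk}

\subsection{Outline of the paper}

In Section~\ref{sec-calc} we embed $H_N$ into a family of regularizations, and define the counter-terms and the effective interactions. The latter are estimated, order by order, in Section~\ref{sec-pert}. Section~\ref{sec-apriori} contains the non-perturbative input, namely Gaussian domination and the bounds on correlations that follow from it. The two kinds of estimates are combined in Section~\ref{sec-exp}, where we show that correlations are almost constant along the family. Theorem~\ref{main} is proved in Section~\ref{sec-proof}. Two elementary lemmas are deferred to Appendix~\ref{app}.

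\subsection{Notation}

The integer $N$ is always large. We write $X\lesssim Y$ if $X\le C(\log N)^CY$, where $C$ is independent of $N$, of the parameters $u,\Lambda,\tau$ introduced below, and of all times and normalized test functions. It may depend on everything else, including $\alpha$, $\beta$ and the order of perturbation theory.

We let $\psi^\#$ stand for $\psi$ or $\psi^*$. Given a Hamiltonian $H$, we put
\begin{gather}
Z(\beta)=\Tr e^{-\beta H},\qquad \mathcal Z(\beta)=Z(\beta)/Z(1)^\beta,\nonumber\\
S=Z(\beta)^{-1}\Tr\bigl(e^{-t_1H}\psi^\#(f_1)\cdots e^{-t_pH}\psi^\#(f_p)\bigr),\label{schwinger}
\end{gather}
where $t_a\ge0$, $\sum t_a=\beta$ and $\|f_a\|\le1$. H\"older's inequality for Schatten norms gives $|S|\le1$. Combined with Trotter's formula, it also gives, for Hermitian matrices $H$ and $W$,
\begin{equation}\label{cohen}
\|e^{-H+iW}\|_r\le\|e^{-H}\|_r,\qquad 1\le r\le\infty .
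\end{equation}
We use the standard calculus of Gaussian and Grassmann variables \cite{Sa}, and do not display the signs that come from reordering odd variables.

\section{Effective Interactions and their Calculus}\label{sec-calc}

Two different lattices become easy to compare once their high momenta have been given a very large mass. We therefore switch on such a mass continuously. We then decompose the resulting models into scales, in a way that respects charge conservation.

\subsection{Regularizations and scales}

Fix a cutoff function $\chi$ once and for all. Let $[k]=Nb(|k|/N)$, where $b$ is smooth and non-decreasing, $b(r)=r$ for $r\le\frac14$ and $b(r)=\frac13$ for $r\ge\frac25$. Let $q\ge z$ be an even integer, to be fixed in Lemma~\ref{lem-lattice}. For $\Lambda^2\le N\le2\Lambda^2$ and $u\in[0,1]$, put
\[
h_u=h_N+u([k]/\Lambda)^qB .
\]
The scale parameter $\tau$ ranges over $[\tau_0,\tau_1]$, where $\tau_1=2N^{1+2d/z}$ and $\tau_0$ is a large constant depending only on $h$ and $B$. To $\tau$ we attach a momentum, an energy and a running coupling:
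\[
\lambda=\min(\tau,N),\qquad \omega=\tau^z+u\bigl(1-\chi(\tau/\Lambda)\bigr)(\tau/\Lambda)^q,\qquad g=\lambda^s/\omega .
\]
We add a subscript when several scales are in play. The ratio $\omega/\lambda^z\ge1$ is non-decreasing. Set $\gamma_0=1$ and $\gamma_\ell=\lambda^{z-\ell\delta}/\omega$ for $\ell\ge1$. Then
\begin{equation}\label{gamma}
g=\gamma_1,\qquad \gamma_\ell\gamma_{\ell'}\le\gamma_{\ell+\ell'},\qquad \gamma_\ell\le\lambda^{-\ell\delta}.
\end{equation}

The covariances above scale $\tau$ are the following kernels on $\RR\times\TT_N$:
\begin{gather*}
C^\tau=\chi(2\tau/\tau_1)\,(\partial_t+h^\tau)^{-1},\qquad h^\tau=h_u+\chi([k]/\tau)(\omega B-h_N),\\
V^\tau=\bigl(1-\chi([k]/\tau)\bigr)V .
\end{gather*}
At $t=0$, a fermion covariance always takes the mean of its one-sided limits. We write $\cov^\tau$ for the pair $(\dirac(t)V^\tau,C^\tau)$, and $\dot\cov=(\dirac(t)\dot V,\dot C)=-\tau\partial_\tau\cov^\tau$. Note that $\cov^{\tau_1}=0$.

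\subsection{Polynomials and counter-terms}

Let $\Phi=(A,\psi,\bar\psi)$ consist of a commuting field $A(t,x)$ and of Grassmann fields $\psi(t,x)$, $\bar\psi(t,x)$. A \emph{monomial} with $m$ boson legs and $p$ fermion legs is an expression
\[
\int_{\RR^m}d\mathbf t\int w(\mathbf t;dy)\,A\cdots A\;\psi^\#\cdots\psi^\# .
\]
Here $\mathbf t$ lists the times of the boson legs. The kernel $w(\mathbf t;\cdot)$ is a measure in the remaining variables $y$, which are the times of the fermion legs and all positions and indices. It is defined for \emph{every} $\mathbf t$ with no three equal coordinates. Two boson legs are contracted with $\dirac(t)V$ by setting their times equal and integrating over the common value. We write $\nabla X\cdot\dot\cov\nabla Y$ for the sum of single contractions between $X$ and $Y$, called \emph{trees}, and $\Delta X=\frac12\nabla\cdot\dot\cov\nabla X$ for those within $X$, called \emph{loops}.

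The bare interaction and its variation with $u$ are
\[
U=-i\int A\bar\psi\psi+\sum_{\ell\ge1}\int\bar\psi\,\ct^{(\ell)}\psi,\qquad
U'=\int\bar\psi\;u\partial_u\Bigl(h_u+\sum_{\ell\ge1}\ct^{(\ell)}\Bigr)\psi .
\]
The cubic vertex has order $1$, the vertices $\ct^{(\ell)}$ and $u\partial_u\ct^{(\ell)}$ have order $2\ell$, and $u\partial_uh_u$ has order $0$.

\begin{Def}[Effective interactions]
$U_\tau$ is the formal series defined by $e^{-U_\tau}=\exp(\frac12\nabla\cdot\cov^\tau\nabla)e^{-U}$. It is the sum of the connected graphs with lines $\cov^\tau$, vacuum graphs being taken per unit time. Its derivative in the direction $U'$ is denoted by $U'_\tau$, and the kernels of $U'_\tau$ are called \emph{marked}. A kernel has \emph{type} $(m,p,\ell)$ if it has $m$ boson legs, $p$ fermion legs and order $m+2\ell$. Kernels with $(m,p)=(2,0)$ and $(0,2)$ are called \emph{quadratic}, and are denoted by $\Pi$ and $\Sigma$ respectively.
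\end{Def}

Each order contains finitely many graphs, and they converge because $h^\tau$ has a gap. We have $U_{\tau_1}=U$, $U'_{\tau_1}=U'$ and the flow equations
\begin{equation}\label{flow}
(\tau\partial_\tau+\Delta)U_\tau=\tfrac12\nabla U_\tau\cdot\dot\cov\nabla U_\tau,\qquad
(\tau\partial_\tau+\Delta)U'_\tau=\nabla U'_\tau\cdot\dot\cov\nabla U_\tau .
\end{equation}

\begin{Def}[Counter-terms]\label{def-ct}
For $\ell\ge1$, let $D_\ell=z-\ell\delta\le1$. For a symbol $F$, put $\cT_\ell F=0$ if $D_\ell<0$, $\cT_\ell F=F(0)$ if $0\le D_\ell<1$, and
\[
\cT_\ell F=F(0)+\phi_N(k)\sum_ik_i\,\frac{F(e_i)-F(-e_i)}2\qquad\text{if }D_\ell=1 .
\]
Write $\bar\Sigma=\int\Sigma\,dt$. We define $\ct^{(\ell)}$ recursively as the element of the range of $\cT_\ell$ for which the kernel of type $(0,2,\ell)$ of $U_{\tau_0}$ satisfies $\cT_\ell\bar\Sigma_{\tau_0}=0$.
\end{Def}

We let $H_{N,u}$ be the operator \eqref{HN} with $h_u+\sum_\ell\ct^{(\ell)}$ in place of $h_N+\ct_N$, and we set $H_N=H_{N,0}$. Since $\ct^{(\ell)}$ is proportional to $\alpha^\ell$, the next lemma shows that this is of the form announced in Theorem~\ref{main}.

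\begin{lem}[Symmetries and Ward identity]\label{lem-ward}
\begin{enumerate}
\item[(1)] Each $\ct^{(\ell)}$ has the form $K\oplus(-K)$, with $K$ Hermitian and having the symmetries of $h$ in Hypothesis~\ref{hyp}(iii).
\item[(2)] Let $w$ be a kernel, marked or not, with $p=0$ and $m\ge1$. It vanishes if $m$ is odd, and it is invariant under $x\mapsto-x$. If $\tau\le N$, its integral over any one position vanishes (for distinct times if $m=2$).
\end{enumerate}
\end{lem}

\begin{proof}
For $\tau\le N$, $C^\tau$ is the propagator of the simple ground state of $\dG(h^\tau)$. The graphs of $U_\tau$ are therefore the Taylor coefficients in $e$ of the truncated, amputated ground state correlations of the matrix
\[
H(e)=\dG\Bigl(h^\tau+\sum e^{2\ell}\ct^{(\ell)}\Bigr)+\tfrac12e^2\ev{\rho,V^\tau\rho},
\]
where a boson leg corresponds to an insertion of $\rho$.

Suppose that (1) holds below $\ell$, and keep only those counter-terms. Then $H(e)$ conserves both flavours. It is invariant under the inversion and the time reversal given by (iii), and under the anti-unitary map that exchanges $\psi$ of one flavour with $\psi^*$ of the other. Hence the time integral of its two-point function has the form in (1). Amputation and $\cT_\ell$ preserve this form, which proves (1).

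The product of the two anti-unitary symmetries is a linear map of the fields that sends $\rho$ to $-\rho$. Like the inversion, it preserves $C^\tau$ and the quadratic vertices for all $\tau$. This gives the first two claims in (2). Finally, $\int\rho\,dx$ commutes with $H(e)$ and with every $\rho(x)$, and acts as a scalar on the ground state. Truncated correlations of $m\ge2$ densities therefore vanish if one of them is $\int\rho\,dx$. At coinciding times, our convention replaces $\rho(x)\rho(x')$ by its antisymmetrized product. This differs from it by a constant, which affects only $m=2$. The marked case follows by differentiating along a further one-body perturbation.
\end{proof}

\section{Estimating the Effective Interactions}\label{sec-pert}

The aim of this section is to show that each order of perturbation theory gains a factor $\lambda^{-\delta/2}$.

Fix $\kappa\ge2$ and $K\ge0$. Let $P_\tau$ apply the multiplier $\chi([k]/\kappa\tau)$ to every leg, and let
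\[
\varpi=1+\omega\cdot(\text{diameter of the times})+\lambda\cdot(\text{diameter of the positions}).
\]
For a translation invariant kernel with $m\ge1$, put
\[
\|w\|_\tau=\sup_{\mathbf t}\int\varpi^K|P_\tau w|(\mathbf t;dy).
\]
For $m=0$, let $\|w\|_\tau$ be $\omega^{-1}$ times the mass per unit time of $\varpi^K|P_\tau w|$. For a convolution kernel $F$, let $|F|_\tau$ be the total mass of $\varpi^K|P_\tau F|$. All estimates are asserted for all $\kappa$ and $K$, and norms on a right-hand side may carry larger values of both.

\begin{Prop}\label{prop-pert}
The kernels of $U_\tau$ of type $(m,p,\ell)$ satisfy:
\begin{enumerate}
\item[(1)] $\|w\|_\tau\lesssim\lambda^{d-pd/2}\gamma_\ell$, if $w$ is neither constant nor quadratic.
\item[(2)] $|\Pi|_\tau\lesssim\lambda^d\omega^{-1}\gamma_\ell$.
\item[(3)] $\Sigma=\dirac(t)\bar\Sigma+\partial_t\tilde\Sigma$, with $|\bar\Sigma|_\tau\lesssim\omega\gamma_\ell$ and $|\tilde\Sigma|_\tau\lesssim\gamma_\ell$.
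\item[(4)] $\|\Pi\|_\tau\lesssim N^d\gamma_\ell$ and $|\Sigma|_\tau\lesssim\omega_{\tau_1}\lambda^{-\ell\delta}$.
\end{enumerate}
The same holds for marked kernels, with an additional factor
\[
j_\tau=\min\{1,(\lambda/\Lambda)^\theta\}
\]
in (1)--(3). Here $\theta\in(0,1)$ depends only on $d,s,z$.
\end{Prop}

\begin{proof}
We use induction on the order. At a given order we treat unmarked kernels first, and proceed by decreasing number of legs. The only kernel of order zero is $u\partial_uh_u$, and $|u\partial_uh_u|_\tau\lesssim u(\lambda/\Lambda)^q\lesssim\omega j_\tau$.

\emph{Step I:} Contractions. By Lemma~\ref{lem-cov} and translation invariance, the norm $\|\cdot\|_\tau$ of a contraction is bounded as follows:
\begin{equation}\label{contr}
\begin{aligned}
&\text{fermion loop: }\lambda^d\|w\|_\tau, &\qquad&\text{fermion tree: }\|w_1\|_\tau\|w_2\|_\tau,\\
&\text{boson loop: }g\|w\|_\tau, &&\text{boson tree: }g\lambda^{-d}\|w_1\|_\tau\|w_2\|_\tau .
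\end{aligned}
\end{equation}
Indeed, in a loop we take the supremum of the line, and in a tree we integrate it over space. In a fermion tree we take its supremum over time if both kernels have boson legs, and otherwise we integrate over time as well. A boson contraction gains $\omega^{-1}$ from the integral over the common time or, if no boson leg remains, from the definition of the norm. Also, convolving one leg with a kernel $F$ costs a factor $|F|_\tau$.

\emph{Step II:} The derivative $F_\tau=-\tau\partial_\tau w_\tau$ obeys the bounds claimed for $w_\tau$. By \eqref{flow}, it is a finite sum of loops and trees of kernels already treated, exactly one of which is marked if $w$ is. For quadratic kernels, (2), (3) and Lemma~\ref{lem-cov} give
\begin{equation}\label{quad}
|\dot C*\Sigma|_\tau\lesssim\gamma_\ell,\qquad |\dot V*\Pi|_\tau\lesssim g\gamma_\ell .
\end{equation}
A tree with a quadratic factor is the convolution of one leg of the other factor with one of these kernels. The claim thus follows from \eqref{gamma}, \eqref{contr} and \eqref{quad}. For $\Pi$ we also use $|F|_\tau\lesssim\omega^{-1}\|F\|_\tau$. For $\Sigma$ we first obtain $F=F^0+\partial_tF^1$ with $|F^0|_\tau\lesssim\omega\gamma_\ell$ and $|F^1|_\tau\lesssim\gamma_\ell$, and then apply Lemma~\ref{lem-taylor}(3) to $F^0$.

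It remains to integrate $F_\sigma\,d\sigma/\sigma$ over $\sigma\ge\tau$. This measure has total mass $O(\log N)$, and $j_\sigma\le j_\tau(\lambda_\sigma/\lambda_\tau)^\theta$. For (1)--(3) it therefore suffices to gain a factor $(\lambda_\tau/\lambda_\sigma)^\theta$ over the claimed unmarked bound.

\emph{Step III:} Non-quadratic kernels with $p\ge2$. If $m\ge1$, then $\|F\|_\tau\lesssim\|F\|_\sigma$. The function $\lambda^{d-pd/2}\gamma_\ell$ decreases at least like a fixed power of $\lambda$, unless $p=2$ and $\ell=0$. In that case the graph is a single open fermion line, all of whose momenta are $O(\tau)$ once $P_\tau$ is applied. We estimate it directly, using Step~I with $P_\tau C^\tau$ in place of $\dot C$.

If $m=0$, then $p\ge4$, $\ell\ge1$ and $\omega_\tau\|F\|_\tau\lesssim\omega_\sigma\|F\|_\sigma\lesssim\lambda_\sigma^{D_\ell+d-pd/2}$. The exponent is at most $s-d<0$.

\emph{Step IV:} Kernels with $p=0$. For $\tau\ge N$ we have $\lambda=N$, and the claimed bounds are non-increasing in $\tau$, which suffices. For $\tau<N$ we write $w_\tau=w_N+\int_\tau^NF_\sigma\,d\sigma/\sigma$. By Lemma~\ref{lem-ward}, $m$ is even and Lemma~\ref{lem-taylor}(1) applies to each term, giving a factor $(\lambda_\tau/\lambda_\sigma)^m$. This is enough, since $d-m<0$ for $m\ge4$, and $d-2-z\le-\delta$ for $m=2$. The bound on $\Pi$ in (4) is non-increasing in $\tau$ and integrates directly.

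\emph{Step V:} The kernel $\Sigma$, for $\ell\ge1$. The bound on $\tilde\Sigma$ follows because $\gamma_\ell$ decreases at least like $\lambda^{-\delta}$. Since $(1-\cT_\ell)\ct^{(\ell)}=0$, we have
\[
\bar\Sigma_\tau=\cT_\ell\bar\Sigma_{\tau_0}+\int_\tau^{\tau_1}(1-\cT_\ell)\bar F_\sigma\frac{d\sigma}\sigma-\int_{\tau_0}^\tau\cT_\ell\bar F_\sigma\frac{d\sigma}\sigma,
\]
where $|\bar F_\sigma|_\sigma\lesssim\lambda_\sigma^{D_\ell}$. In the first integral we gain the power $-D_\ell$ if $D_\ell<0$. Otherwise we gain the power $\lfloor D_\ell\rfloor+1-D_\ell$, by Lemma~\ref{lem-taylor}(2). These powers have a positive lower bound. By the same lemma, the second integrand has norm $\lesssim\lambda_\tau^{D_\ell}$, with a factor $j_\sigma\le j_\tau$ in the marked case.

The first term vanishes in the unmarked case. Differentiating this identity in $u$ inserts a marked vertex in all possible places, except that $u\partial_uh_u$ is not inserted on the two external legs. At the momenta $0$ and $\pm e_i$, these missing terms are $\lesssim\Lambda^{-q}\le j_\tau$. This proves (3). In particular $|\ct^{(\ell)}|_\tau\lesssim N^{D_\ell}$, and likewise for $u\partial_u\ct^{(\ell)}$, so the bound on $\Sigma$ in (4) integrates directly.
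\end{proof}

We define the \emph{size} of a kernel at scale $\tau$ by
\[
\size w=\lambda^{pd/2-d}g^{m/2}\|w\|_\tau,
\]
where the diameter of the positions is omitted from $\varpi$.

From now on, $U_\tau$ and $U'_\tau$ are \emph{truncated} at an order $n_0\ge2z/\delta$. We also fix $\beta$ and regard kernels and covariances as living on the time circle $\RR/\beta\ZZ$, by periodizing in boson times and anti-periodizing in fermion times. Norms refer to the kernels before periodization.

\begin{Cor}\label{cor-flow}
Kernels of order $n$ that are neither constant nor quadratic have size $\lesssim\lambda^{-n\delta/2}$, with a factor $j_\tau$ if they are marked. There is a constant $C_0$, independent of $n$ and $n_0$, such that all kernels of order $n$ have size $\lesssim N^{C_0}\lambda^{-n\delta/2}$. On the circle, the two equations \eqref{flow} hold with additional terms $\cE_\tau$ and $\cE'_\tau$ on their right-hand sides, whose kernels have size $\lesssim N^{2C_0}\lambda^{-n_0\delta/2}$.
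\end{Cor}

\begin{proof}
The first two claims follow from Proposition~\ref{prop-pert} and \eqref{gamma}, the constants being integrals of loops of quadratic kernels. The errors contain the trees of order larger than $n_0$. By \eqref{contr}, the size of a tree is bounded by the product of the sizes. Periodization commutes with forming trees, so the only other errors are loops in which the line is shifted by a non-zero multiple of $\beta$. The weights, together with the decay of $\dot C$, then supply an arbitrary power of $1/\omega$.
\end{proof}

\section{Non-perturbative Estimates}\label{sec-apriori}

In this section we show that, in the interacting Gibbs state, every field is as small as power counting suggests. No assumption is made on $\alpha$. We abbreviate $H=H_{N,u}$ and $Z=Z(\beta)$.

\subsection{Gaussian domination}

\begin{lem}\label{lem-gauss}
Let $f$ be a real function on $\TT_N$, and put $W=\ev{f,V\rho}$ and $a=\frac12\ev{f,Vf}$. Then $\Tr e^{-\beta(H+W)}\le e^{\beta a}Z$, and for $0<T\le\beta$,
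\begin{equation}\label{schatten}
\bigl\|e^{-TH/2}We^{-TH/2}\bigr\|_{\beta/T}\le e\,Z^{T/\beta}(a/T)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
We have $H+W+a=\dG(K)+\frac12\ev{\rho+f,V(\rho+f)}$ with $K$ Hermitian. Let $A_1,\dots,A_n$ be independent real Gaussian fields of covariance $\beta V/n$. They have zero spatial mean. On the one-particle space of one flavour, set $G=\prod_le^{-\beta K/n}e^{iA_l}$. The corresponding product for the other flavour is $(G^*)^{-1}$, and $\det G=e^{-\beta\Tr K}$. Trotter's formula gives
\[
\Tr e^{-\beta(H+W+a)}=\lim_{n\to\infty}e^{\beta\Tr K}\,\mathbb E\Bigl[|\det(1+G)|^2\,e^{i\sum_l\ev{A_l,f}}\Bigr].
\]
This is at most its value for $f=0$, which is the first claim.

By the first claim and \eqref{cohen}, the entire function $F(\zeta)=e^{-T(H+\zeta W)}$ satisfies $\|F(\zeta)\|_{\beta/T}\le Z^{T/\beta}e^{Ta|\zeta|^2}$. Cauchy's estimate gives $\|F'(0)\|_{\beta/T}\le eZ^{T/\beta}(Ta)^{1/2}$. Between eigenvectors of $H$ with eigenvalues $E$ and $E'$, the matrix element of $Te^{-TH/2}We^{-TH/2}$ equals that of $-F'(0)$ times $v/\sinh v$, where $v=T(E-E')/2$. The function $v/\sinh v$ is the Fourier transform of a probability measure. Multiplication by it is therefore an average of unitary conjugations, cf.~\cite{HK}, and \eqref{schatten} follows.
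\end{proof}

\subsection{Expectations of multiscale polynomials}

Let $C=(\partial_t+h_u)^{-1}$ with anti-periodic boundary conditions. Put $\cov=(\dirac(t)V,C)$ and $\cov_{\le\tau}=\cov-\cov^\tau$. We introduce one copy $\Phi_\tau$ of the fields for each scale, and let $\mathbb E_0$ be given by Wick's rule, with covariance $\cov_{\le\min(\tau,\sigma)}$ between $\Phi_\tau$ and $\Phi_\sigma$. Thus $\Phi_\tau$ contains only momenta $[k]\le2\tau$. The polynomials $U_\tau,U'_\tau,\cE_\tau,\cE'_\tau$ are always evaluated at $\Phi_\tau$. For a polynomial $Y$ in finitely many of the fields, put
\[
\ev Y=\mathbb E_0\bigl[Ye^{-U_{\tau_1}}\bigr]\big/\,\mathbb E_0\bigl[e^{-U_{\tau_1}}\bigr],
\]
with the exponentials expanded in power series.

These series converge. To see this, we complete the square in $A$ and condition on $\psi=\psi_{\tau_1}$. This amounts to the substitutions
\begin{equation}\label{subst}
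A_\tau=\xi_\tau+iV_{\le\tau}\bar\psi\psi,\qquad \psi_\tau=G_\tau\psi+\zeta_\tau,
\end{equation}
and similarly for $\bar\psi_\tau$, where
\[
G_\tau=C_{\le\tau}C^{-1}=1-\chi(2\tau/\tau_1)+C^\tau(h^\tau-h_u).
\]
The Gaussian families $\xi$ and $\zeta$ are independent of $\psi$. The family $\xi$ has the same covariances as $A$. The covariance of $\zeta_\tau$ and $\bar\zeta_\sigma$ has a bounded symbol, supported in $[k]\le2\min(\tau,\sigma)$.

What remains is the Dyson series of the matrix $H$. Hence $\ev Y$ is obtained by inserting \eqref{subst}, applying Wick's rule to $\xi$ and $\zeta$, and taking the time-ordered Gibbs expectation, with products at equal times antisymmetrized.

Wick's rule, applied term by term, gives two identities. If $Y$ depends on $\Phi_\tau$ alone, then
\begin{equation}\label{ibp}
\ev{\Phi_\tau Y}=\cov_{\le\tau}\ev{\nabla Y-Y\nabla U_{\tau_1}}.
\end{equation}
If $Y_\tau$ depends on $\Phi_\tau$, on which $\nabla$ acts, and possibly on fields at fixed lower scales, then
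\begin{equation}\label{scale}
\tau\partial_\tau\ev{Y_\tau}=\bigl\langle(\tau\partial_\tau+\Delta)Y_\tau-\nabla Y_\tau\cdot\dot\cov\nabla U_{\tau_1}\bigr\rangle .
\end{equation}

\begin{lem}\label{lem-apriori}
Let $Y$ be a monomial with kernel $w$. Let each leg $e$ have its own scale, and let $t_e$ be its time. For arbitrary times $r_e$,
\[
|\ev Y|\lesssim\prod_{e\ \mathrm{boson}}g_e^{1/2}\prod_{e\ \mathrm{fermion}}\lambda_e^{d/2}\ \sup_{\mathbf t}\int|w|(\mathbf t;dy)\prod_e(1+\omega_e|t_e-r_e|)^2 .
\]
\end{lem}

\begin{proof}
\emph{Step I:} We insert \eqref{subst}. A contraction of two $\zeta$'s is $\lesssim(\lambda_e\lambda_{e'})^{d/2}$. A contraction of two $\xi$'s is $\lesssim(\lambda_e\lambda_{e'})^{s/2}$, and integrating their common time against the reciprocal weights gives $(\omega_e\omega_{e'})^{-1/2}$. These are the required factors.

\emph{Step II:} Every other fermion leg yields an operator of one of two kinds. The first has norm $\lesssim\lambda_e^{d/2}\omega_ee^{-c\omega_e|t_e-t'_e|}$ and sits at a new time $t'_e$, which is integrated over. The second has norm $\lesssim\lambda_e^{d/2}$ and sits at $t_e$. It occurs only at scales above $\tau_1/2$, where $\omega_e\ge N^{2d}$.

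Every other boson leg yields an operator $(V_{\le\tau}\rho)(x_e)$. It has norm $\lesssim N^d$, and it is of the form in Lemma~\ref{lem-gauss} with $a\lesssim\lambda_e^s$. Let $T_e$ be the distance from $t_e$ to the set consisting of $0$ and the times of the other operators. We apply H\"older's inequality to the trace, using \eqref{schatten} with $T=T_e$ when $T_e\ge N^{-2d}$. The boson leg then contributes $\lambda_e^{s/2}(T_e+N^{-2d})^{-1/2}$.

\emph{Step III:} We remove the dependence on the fermion times $t_e$. For the first kind, the exponential times the reciprocal weight is $\lesssim(1+\omega_e|t'_e-r_e|)^{-2}$. For the second kind, we replace $t_e$ by $r_e$ in the definition of the distances. Since $t_e$ is the nearest time for at most three boson legs, this costs at most $(1+\omega_e|t_e-r_e|)^{3/2}$. We may now integrate over $y$ and hold the times $t'_e$ fixed.

It remains to show, for independent boson times $t_e$ with probability densities $\lesssim\omega_e$, that
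\[
\mathbb E\prod_e(T_e+N^{-2d})^{-1/2}\lesssim\prod_e\omega_e^{1/2}.
\]
Each boson leg will then have contributed $\omega_e^{-1}\lambda_e^{s/2}\omega_e^{1/2}=g_e^{1/2}$. Now $T_e$ is the distance either to the preceding or to the following time. By the Cauchy--Schwarz inequality and symmetry, it suffices to bound $\mathbb E\prod_{e\in I}(T_e^-+N^{-2d})^{-1}$ for subsets $I$, where $T^-_e$ is the distance to the preceding time. We sum over the possible assignments of predecessors. These contain no cycle, because $0$ is one of the times. Integrating from the last time backwards, each $e\in I$ gives $O(\omega_e\log N)$.
\end{proof}

\subsection{Estimates for diagrams}

\begin{Def}[Diagrams]
A \emph{block} at scale $\tau$ is a translation invariant monomial in $\Phi_\tau$. The following objects at scale $\tau$ are required to have momenta $[k]\le\kappa\tau$:
\begin{itemize}
\item a \emph{fermion line} is a function $\lesssim\lambda^d(1+\omega|t|)^{-2}(1+\lambda|x|)^{-d-1}$;
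\item a \emph{boson line} is a measure $L$ with $\int(1+\omega|t|)^2\,d|L|\lesssim\lambda^{s-d}$;
\item a \emph{source} is a function $\lesssim\lambda^{d/2}$, substituted for a fermion leg.
\end{itemize}
A \emph{chain} is a sequence of blocks at non-decreasing scales, possibly with sources. Each block is joined to the next by one line, at the lower of the two scales. A \emph{diagram} is a product of chains and of fields $\psi^\#_\tau(f,t)$ with $\|f\|\lesssim1$.
\end{Def}

\begin{lem}\label{lem-diagram}
For a diagram $Y$,
\[
|\ev Y|\lesssim\prod_{\mathrm{fields}}\lambda^{d/2}\prod_{\mathrm{chains}}\omega\lambda^d\prod_{\mathrm{blocks}}\size w,
\]
where $\omega\lambda^d$ is taken at the last scale of the chain. This factor may be omitted for a chain consisting of one block with a source $\lesssim\lambda^{d/2}(1+\omega|t-t_0|)^{-2}(1+\lambda|x|)^{-d-1}$.
\end{lem}

\begin{proof}
For the $i$-th block of a chain we insert $1=\int\omega_i\mathbf 1_{[0,1]}(\omega_i(t-r_i))\,dr_i$, where $t$ is the time of one of its legs. For fixed $r_i$ and fixed boson times, the block has mass $\lesssim\|w_i\|$, even after multiplication by $\prod_e(1+\omega_i|t_e-r_i|)^4$.

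We integrate the line from block $i$ to block $i+1$ over space, and a boson line also over the times of its two ends. A fermion line gives $(1+\omega_i|r_i-r_{i+1}|)^{-2}$. A boson line gives the same, times $\lambda_i^{s-d}\omega_{i+1}^{-1}$. We apply Lemma~\ref{lem-apriori} with the centres $r_i$, and then integrate over these.

Attach the factor $g^{1/2}$ or $\lambda^{d/2}$ to \emph{every} leg, so that block $i$ contributes $\lambda_i^d\size w_i$. After compensating for its two contracted legs, a fermion line and a boson line contribute, respectively,
\[
(\lambda_i\lambda_{i+1})^{-d/2}\frac{\omega_{i+1}}{\omega_i}\qquad\text{and}\qquad \lambda_i^{-d}\Bigl(\frac{g_i}{g_{i+1}}\Bigr)^{1/2}.
\]
Both are at most $\lambda_i^{-d}\omega_{i+1}/\omega_i$. The integral over $r_1$ gives $\beta\omega_1$, and the product telescopes. A localized source gains $\omega^{-1}\lambda^{-d}$ in the integral over $r_1$ and over space.
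\end{proof}

\section{The Renormalized Expansion}\label{sec-exp}

We now integrate out the scales above $\mu=N^\eta$, where $0<\eta\le\frac14$. Throughout this section,
\[
O=\psi^\#_{\tau_1}(f_1,t_1)\cdots\psi^\#_{\tau_1}(f_p,t_p),
\]
where $\|f_a\|\lesssim1$ and $f_a$ has momenta $|k|\le\kappa\mu$. A quantity is called \emph{negligible} if it is $\lesssim N^C\mu^{-n_0\delta/2}$, with $C$ independent of $\eta$ and $n_0$. By choosing $n_0$ last, we can make negligible terms smaller than any given power of $1/N$.

\subsection{Reduction to a low scale}

The first step is to replace the bare force $\nabla U_{\tau_1}$ by the effective one. Put $\cR_\tau=\nabla U_{\tau_1}-\nabla U_\tau$.

\begin{lem}\label{lem-force}
Let $\tau\ge\mu$. Let $Y$ be a product of at most $p+2$ fields and blocks at scale $\tau$, possibly with sources, whose sizes are $\lesssim N^{C}$ with $C$ independent of $\eta$ and $n_0$. Attach a line at scale $\tau$ to one leg of $Y$, and let $Y\cdot\cR_\tau$ be the contraction of its other end with $\cR_\tau$. Then $\ev{Y\cdot\cR_\tau}$ is negligible.
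\end{lem}

\begin{proof}
Apply \eqref{scale} to $Y\cdot\nabla U_\sigma$ for $\sigma>\tau$, and use the gradient of the flow equation in Corollary~\ref{cor-flow}. This gives
\begin{equation}\label{iterate}
\ev{Y\cdot\cR_\tau}=\int_\tau^{\tau_1}\Bigl(\ev{Y\cdot\nabla\cE_\sigma}-\ev{Y\cdot\nabla^2U_\sigma\,\dot\cov_\sigma\cR_\sigma}\Bigr)\frac{d\sigma}\sigma .
\end{equation}
The identity holds whenever $Y$ depends only on scales up to $\tau$. We may therefore iterate it $n_0$ times.

Each resulting term is a diagram with at most $p+3$ chains and fields. One chain contains the new factors $\nabla^2U_\sigma$ and ends with a block of $\cE_\sigma$, $U_\sigma$ or $U_{\tau_1}$. A non-quadratic kernel in $\nabla^2U_\sigma$ is a block of size $\lesssim\mu^{-\delta/2}$. A quadratic kernel is absorbed, together with the $\dot\cov_\sigma$ that follows it, into the preceding line or source. By \eqref{quad}, this multiplies the bound on that line or source by $\mu^{-\delta}$.

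We now apply Lemma~\ref{lem-diagram}. Its prefactors are bounded by a power of $N$ that does not depend on the length of the chain. The terms ending with $\cE_\sigma$ are negligible by Corollary~\ref{cor-flow}. The remaining terms carry $n_0$ factors $\mu^{-\delta/2}$.
\end{proof}

Let $\partial_a$ be the derivation that contracts the $a$-th factor of $O$ with a leg, using $C^\tau$. Define
\[
\mathcal D_a=\psi_\tau^\#(f_a,t_a)+\partial_a-(\partial_aU_\tau),\qquad X_\tau=\mathcal D_1\cdots\mathcal D_p1,\qquad X'_\tau=\mathcal D_1\cdots\mathcal D_pU'_\tau .
\]

\begin{Prop}\label{prop-reduce}
Both $\ev O-\ev{X_\mu}$ and $\ev{OU'_{\tau_1}}-\ev{X'_\mu}$ are negligible.
\end{Prop}

\begin{proof}
We have $X_{\tau_1}=O$ and $X'_{\tau_1}=OU'_{\tau_1}$. With $\cL=\tau\partial_\tau+\Delta-\nabla U_\tau\cdot\dot\cov\nabla$, identity \eqref{scale} reads
\[
\tau\partial_\tau\ev{X_\tau}=\ev{\cL X_\tau}-\ev{\nabla X_\tau\cdot\dot\cov\,\cR_\tau},
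\]
and the same holds for $X'_\tau$. Both $X_\tau$ and $X'_\tau$ are sums of products of at most $p+1$ fields and blocks, with sources $C^\tau f_a$. The last term is thus negligible by Lemma~\ref{lem-force}.

Since $\tau\partial_\tau C^\tau=-\dot C$, the operator $\psi^\#_\tau(f_a,t_a)+\partial_a$ commutes with $\tau\partial_\tau+\Delta$. Conjugating by the formal series $e^{U_\tau}$, we find that $\mathcal D_a$ commutes with $\cL-\cE_\tau$. As $\cL1=0$ and $\cL U'_\tau=\cE'_\tau$, it follows that
\[
\cL X_\tau=\cE_\tau X_\tau-\mathcal D_1\cdots\mathcal D_p\cE_\tau,\qquad
\cL X'_\tau=\cE_\tau X'_\tau+\mathcal D_1\cdots\mathcal D_p(\cE'_\tau-\cE_\tau U'_\tau).
\]
Every term has at most $p+2$ factors, one of which is a block of $\cE_\tau$ or $\cE'_\tau$. Its expectation is negligible by Lemma~\ref{lem-diagram}. We conclude by integrating from $\mu$ to $\tau_1$.
\end{proof}

\subsection{Changing the regularization}

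We write $S_{N,u}$ and $\mathcal Z_{N,u}$ for the quantities \eqref{schwinger} associated with $H_{N,u}$.

\begin{Prop}\label{prop-u}
For every $p$ there is $\eta_p>0$ such that, if the $f_a$ have momenta $|k|\le N^{\eta_p}$, then
\[
|S_{N,0}-S_{N,1}|+|\log\mathcal Z_{N,0}(\beta)-\log\mathcal Z_{N,1}(\beta)|\lesssim N^{-\theta/8}.
\]
\end{Prop}

\begin{proof}
At the scale $\mu$ we have $\lambda=\mu$ and $\omega=\mu^z$. Call a term \emph{small} if it is $\lesssim j_\mu\mu^{C}$, with $C$ depending only on $p,d,z$. We first show that, up to small and negligible terms,
\begin{equation}\label{ope}
\ev{X'_\mu}=\beta c\ev{X_\mu},
\end{equation}
where $c$ is independent of $\beta$ and $O$, and is bounded by a power of $N$ independent of $n_0$.

\emph{Step I:} Every block in $X_\mu$ carries a source, so $\Pi$ does not occur. By Proposition~\ref{prop-pert}(3) and Lemma~\ref{lem-cov}, $P_\mu C^\mu*\Sigma$ has mass $\lesssim1$, and mass $\lesssim j_\mu$ if $\Sigma$ is marked. A block $\Sigma$ with a source is therefore a superposition of fields, or a number. Thus $X_\mu$ is a superposition of diagrams whose blocks have size $\lesssim1$.

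By Lemma~\ref{lem-diagram}, all terms of $\ev{X'_\mu}$ are small, except for the products of $X_\mu$ with the constant and with the two quadratic terms of $U'_\mu$. The constant contributes to $c$.

For a quadratic kernel $Q$ we integrate by parts. The covariance $\cov_{\le\mu}$ is a line up to a fixed power of $\mu$. Hence \eqref{ibp} and Lemma~\ref{lem-force} give, up to a negligible term,
\begin{equation}\label{quadibp}
\ev{X_\mu\,\Phi_\mu Q\Phi_\mu}=\Tr(Q\cov_{\le\mu})\ev{X_\mu}+\bigl\langle\Phi_\mu Q\cov_{\le\mu}(\nabla X_\mu-X_\mu\nabla U_\mu)\bigr\rangle .
\end{equation}
In the next two steps, $\Sigma,\Pi$ and $\Sigma',\Pi'$ denote the quadratic kernels of $U_\mu$ and $U'_\mu$, summed over the orders.

\emph{Step II:} The case $Q=\Sigma'$. We have $C_{\le\mu}=G_\mu*C$. On momenta $O(\mu)$, the kernels $G_\mu$ and $C$ and their time derivatives have mass $\lesssim\mu^C$. By Proposition~\ref{prop-pert}(3), the function $(\Sigma'*G_\mu)*C$ has a small supremum, and $(\Sigma'*G_\mu)*(C*\Sigma)$ has a small mass. By Lemma~\ref{lem-diagram}, the whole right-hand side of \eqref{quadibp} is small.

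\emph{Step III:} The case $Q=\Pi'$. By Lemma~\ref{lem-ward}, for $t\ne0$ the symbol of $\Pi$ is $\int\Pi(t,x)(\cos k\cdot x-1)\,dx$. For $|k|\le2\mu$, Proposition~\ref{prop-pert}(2) therefore gives
\[
\widehat V(k)\int|\widehat\Pi(t,k)|(1+\omega|t|)^K\,dt\lesssim|k|^{s-d+2}\mu^{d-2-z}\lesssim\mu^{-\delta},
\]
where we used $s\ge d-2$. Put $Q_l=\Pi'(V_{\le\mu}\Pi)^l$. Estimating each momentum separately, we see that $Q_lV_{\le\mu}$ has a small time-weighted mass, and that $Q_l$ has size $\lesssim N^C\mu^{-l\delta}$ with $C$ independent of $l$.

Consider \eqref{quadibp} for $Q=Q_l$. The trace is $\beta\sum_{n\in\ZZ}\sum_k\widehat V_{\le\mu}(k)\widehat Q_l(n\beta,k)$. The term $n=0$ is $\beta c_l$ with $c_l$ independent of $\beta$, and the other terms are negligible. In the last expectation, $Q_lV_{\le\mu}$ is convolved into a boson leg of a block. The result is small unless this block is $\Pi$. Hence, up to small and negligible terms,
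\[
\ev{X_\mu A_\mu Q_lA_\mu}=\beta c_l\ev{X_\mu}-\ev{X_\mu A_\mu Q_{l+1}A_\mu}.
\]
After $n_0$ steps the remainder is negligible. This proves \eqref{ope}.

\emph{Step IV:} Conclusion. We have $j_\mu\lesssim N^{-\theta/4}$. Choose first $\eta=\eta_p$ so that small terms are $\lesssim N^{-\theta/8}$, and then $n_0$ large. Proposition~\ref{prop-reduce} and \eqref{ope} give
\[
|\ev{OU'_{\tau_1}}-\beta c\ev O|+|\ev{U'_{\tau_1}}-\beta c|\lesssim N^{-\theta/8}.
\]
By Duhamel's formula,
\[
u\partial_u\log Z(\beta)=-\ev{U'_{\tau_1}},\qquad u\partial_u\ev O=\ev O\ev{U'_{\tau_1}}-\ev{OU'_{\tau_1}}.
\]
The constant $c$ cancels from $u\partial_u\log\mathcal Z(\beta)$ and from $u\partial_u\ev O$, so both are $\lesssim N^{-\theta/8}$.

The counter-terms are finite sums of graphs whose lines have symbols $O(e^{-c'|t|})$, so $\|\partial_uH_{N,u}\|\le N^{C}$ for some $C$. We use this for $u\le N^{-C-1}$, and integrate $du/u$ over the rest of $[0,1]$. At distinct times, $\ev O$ is a Schwinger function. Coinciding times follow by continuity.
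\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

We begin by showing that the lattice is almost invisible when $u=1$.

\begin{lem}\label{lem-lattice}
If $q$ is large enough, the following holds. Let $\Lambda^2\le N,N'\le2\Lambda^2$, where the two lattices may use different cutoff functions $\phi$. If the $f_a$ have momenta $|k|\le\Lambda$, then
\[
|S_{N,1}-S_{N',1}|+|\log\mathcal Z_{N,1}(\beta)-\log\mathcal Z_{N',1}(\beta)|\lesssim N^{-1}.
\]
\end{lem}

\begin{proof}
Call $k$ \emph{high} if $|k|>\Lambda^2/16$, and \emph{low} otherwise. At $u=1$ we have $h_u=\phi_Nh+r(k)B$, with $r(k)\ge(\Lambda/16)^q$ at high momenta. Below, the exponents $C_1$ and $C_2$ do not depend on $q$.

\emph{Step I:} Freezing the high modes. Let $P$ project onto the ground state of $\dG(B)$ in the high modes. Write $H=H_{N,1}=\dG(rB)+W$, where $\|W\|\le N^{C_1}$. Let $H_P$ be the compression of $H$ to the range of $P$, and $Z_P$ its partition function. For large $q$,
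\[
P^\perp HP^\perp\ge(\inf\sigma(H_P)+E)P^\perp,\qquad E=N^2\|W\|^2+N^{d+1}.
\]
Multiply the off-diagonal part $PWP^\perp+P^\perp WP$ of $H$ by $\zeta\in\CC$, and let $F(\zeta)$ be the resulting trace in \eqref{schwinger}. For real $|\zeta|\le N$, this part is bounded below by $-2P-\frac12EP^\perp$. Since $\dim\mathcal F_N=2^{2\nu N^d}$, it follows from \eqref{cohen} that $|F(\zeta)|\le CZ_P$ for all complex $|\zeta|\le N$. The Schwarz lemma gives $F(1)=F(0)+O(Z_P/N)$. The fields commute with $P$, and the range of $P^\perp$ contributes $O(Z_P/N)$ to $F(0)$. We may therefore replace $H$ by $H_P$.

\emph{Step II:} Comparing the low modes. Wick ordering with respect to the ground state of $\dG(B)$ gives
\[
\tfrac12\ev{\rho,V\rho}=\tfrac12{:}\ev{\rho,V\rho}{:}+\dG\bigl(\tfrac12V(0)\sgn B\bigr)+\text{const}.
\]
Compressing the Wick ordered term deletes its high modes. On low momenta $h_u$ is the same for both lattices, and so is $\widehat V$ on their differences. Up to a constant, $H_P$ thus depends on the lattice only through $M^1,\dots,M^d$ and
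\[
\widetilde M=M^0+\tfrac12V^{\tau_0}(0)\sgn B .
\]

We make the same change of ordering in the graphs of Definition~\ref{def-ct}. This replaces $M^0$ by $\widetilde M$, and gives the value $\frac12(\sgn h^{\tau_0}-\sgn B)$ to a fermion line that joins the two ends of a boson line. At a high momentum, such a line is $O(N^z\Lambda^{-q})$. Any other fermion line joins two different time variables. It is $O(e^{-c\Lambda^q|t|})$ at a high momentum, and $O(e^{-c|t|})$ at every momentum.

The graphs have order at most $2z/\delta$. Integrating the times along a spanning tree, we find that the terms with a high fermion momentum contribute $O(N^{C_2}\Lambda^{-q})$. The other terms are the same functions of the lower counter-terms on both lattices. By induction on $\ell$, and for large $q$, the matrices $\widetilde M$ and $M^i$ of the two lattices differ by $O(N^{-d-2})$. The two operators $H_P$ then differ by a constant and an operator of norm $O(1/N)$.
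\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition~\ref{prop-u} and Lemma~\ref{lem-lattice} for $N\le N'\le2N$ with $\Lambda=\sqrt N$, and sum over dyadic ranges. We find that $\mathcal Z_N(\beta)$ converges to a limit in $(0,\infty)$ for every $\beta$. The Schwinger functions of $H_N$ converge for trigonometric polynomials $f_a$, and
\begin{equation}\label{rate}
|S_N-S_\infty|\lesssim N^{-\theta/8}
\end{equation}
uniformly in the times, if the $f_a$ have momenta $|k|\le N^{\eta_p}$. The limits do not depend on $\phi$.

\emph{Step I:} The spectrum. Let $\epsilon_{N,1}\le\epsilon_{N,2}\le\dots$ be the eigenvalues of $H_N+\log Z_N(1)$, continued by $+\infty$. Boundedness of $\mathcal Z_N(\beta/2)$ gives $e^{-\beta\epsilon_{N,i}}\le C_\beta i^{-2}$. Any subsequential limits $\epsilon_i\in(-\infty,\infty]$ therefore satisfy $\sum_ie^{-\beta\epsilon_i}=\lim\mathcal Z_N(\beta)$ for all $\beta$. This determines them and shows that $\epsilon_1<\infty$. Hence all eigenvalues converge. From now on we subtract the lowest one from all of them, and from the Hamiltonian.

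Let $\mathcal H=\ell^2(\mathbb N)$, and let $J_N$ map the $i$-th vector of an eigenbasis to the $i$-th standard basis vector $v_i$.

\emph{Step II:} The fields. Let $a_N=J_N\psi_N^\#(f)J_N^*$, with $f$ a normalized trigonometric polynomial. If $S_N(t)$ is the two-point function of this field and its adjoint at time difference $t$, then
\[
\sum_{i,l}e^{-\beta\epsilon_{N,i}}(1-e^{-t\epsilon_{N,l}})|\ev{v_l,a_Nv_i}|^2\le Z_N(\beta)|S_N(0)-S_N(t)|+Z_N(\beta-t)-Z_N(\beta).
\]
By uniform convergence, the right-hand side tends to $0$ as $t\downarrow0$, uniformly in $N$. Let $\mathcal H_0$ be the closed span of the $v_i$ with $\epsilon_i<\infty$. For such $i$, the sequence $a_Nv_i$ is thus relatively compact, and its limit points lie in $\mathcal H_0$.

Along a subsequence, all fields and their adjoints consequently converge strongly on $\mathcal H_0$ to a representation $\psi$ of the anti-commutation relations. This forces $\mathcal H_0$ to be infinite-dimensional, so all $\epsilon_i$ are finite. Setting $Hv_i=\epsilon_iv_i$, we obtain (1) from Step~I. The Schwinger functions of $(H,\psi)$ are the $S_\infty$.

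\emph{Step III:} Uniqueness. Two subsequential limits have the same Schwinger functions, for all $\beta$ and all times. By uniqueness of Laplace transforms, they give the same trace to every word in the fields that are compressed between eigenspaces of $H$. On any finite sum of eigenspaces we thus have two finite-dimensional $*$-representations with the same character, and these are unitarily equivalent. The group $\mathcal G$ of unitaries commuting with $H$ is strongly compact, so the two limits are conjugate by an element of $\mathcal G$.

Fix one limit $\psi$, and a metric for the strong convergence of the fields and their adjoints. Compose $J_N$ with an element of $\mathcal G$ that minimizes the distance to $\psi$. Then (2) holds for the full sequence, and (1) is unaffected. The same argument gives independence of $\phi$.

\emph{Step IV:} Interaction. Let $u=0$ and $\mu=N^\eta$, with $\eta<\eta_4$ and $\eta\delta<\theta/8$. Let $\kappa$ be large, and choose $k_1,k_2\in\ZZ^d$ with $\kappa\mu/3\le|k_a|\le\kappa\mu/2$ and $10\mu\le|k_1-k_2|\le11\mu$. Exchanging the flavours if necessary, we can pick a unit vector $v$ in the positive spectral subspace of $h(k_1)$. Put
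\[
f_a(x)=\mu^{-d/2}\sum_k\chi(|k-k_a|/\mu)e^{ik\cdot x}\,v,\qquad T=\kappa^{-1}(\kappa\mu)^{-z},
\]
and, with superscripts for the flavours,
\[
O=\psi^{(1)}(f_1,T)\,\bar\psi^{(2)}(f_1,T)\,\psi^{(2)}(f_2,0)\,\bar\psi^{(1)}(f_2,0).
\]
All two-point functions of these four fields vanish, by conservation of flavour and momentum.

Consider $\ev{X_\mu}$. Since $\Phi_\mu$ has momenta $|k|\le2\mu$, the same conservation laws eliminate every term that contains a field $\psi^\#_\mu(f_a,t)$, a direct contraction of two factors of $O$, a quadratic block or a block of order one. The sources $C^\mu f_a$ are localized as in the last part of Lemma~\ref{lem-diagram}, so the terms of total order at least three are $\lesssim\mu^{-3\delta/2}$.

What is left is the exchange of one boson line. The propagator of the second flavour is $-C(-t)$, if $C(t)$ denotes that of the first. This term therefore equals
\[
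\pm\int_0^\beta\ev{n(t),V^\mu n(t)}\,dt,\qquad n(t,x)=\bigl\langle(C(T-t)f_1)(x),(C(t)f_2)(x)\bigr\rangle_{\CC^\nu}.
\]
The function $n(t)$ has momenta between $6\mu$ and $15\mu$, where $\widehat{V^\mu}\ge c\mu^{s-d}$. For $0<t<T$, we have $\widehat C(t,k)v=v+O(1/\kappa)$ at the momenta of $f_1$ and $f_2$. For large $\kappa$ it follows that $|n(t,x)|\ge c\mu^d$ when $|x|\le c/\mu$. The integral is thus at least $c\mu^{s-d}\mu^dT=c'\mu^{-\delta}$.

By Proposition~\ref{prop-reduce} and \eqref{rate}, the four-point function of $(H,\psi)$ does not vanish for these test functions when $N$ is large. This proves (3).
\end{proof}

\appendix
\section{Auxiliary Estimates}\label{app}

\begin{lem}\label{lem-cov}
The symbols of $\dot C$ and $\dot V$ vanish for $[k]\ge2\tau$. For every $K$,
\[
|\dot C(t,x)|\lesssim\frac{\lambda^de^{-c\omega|t|}}{(1+\lambda|x|)^{K}},\qquad|\partial_t\dot C|_\tau\lesssim1,\qquad|\dot V(x)|\lesssim\frac{\lambda^s}{(1+\lambda|x|)^{K}} .
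\]
The first two bounds also hold for $P_\tau C^\tau$.
\end{lem}

\begin{proof}
We have $h^\tau=ah+rB$, with $a=(1-\chi([k]/\tau))\phi_N\in[0,1]$ and $r\ge0$. By Hypothesis~\ref{hyp}(ii), its eigenvalues have modulus comparable to $\omega_{\max(\tau,[k])}$ if $\tau_0$ is large.

Let $[k]\le2\kappa\tau$. The $k$-derivatives of order $\gamma$ of $h^\tau$ and $\tau\partial_\tau h^\tau$ are $O(\omega\lambda^{-|\gamma|})$, because $a$ vanishes for $[k]\le\tau$ and $[k]^q$ is a polynomial for $|k|\le N/4$. For $t>0$, the kernel of $(\partial_t+h^\tau)^{-1}$ is $\frac1{2\pi i}\oint e^{-t\zeta}(\zeta-h^\tau)^{-1}d\zeta$, taken around the positive spectrum. A similar formula holds for $t<0$. The $k$-derivatives of the symbols of $C^\tau$ and $\dot C$ are therefore $O(\lambda^{-|\gamma|}e^{-c\omega|t|})$. A time derivative costs a factor $\omega$, and adds a bounded multiple of $\dirac(t)$.

The symbol of $\dot V$ is supported in $\tau\le|k|\le2\tau$, with derivatives $O(\lambda^{s-d-|\gamma|})$. Summation by parts completes the proof.
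\end{proof}

\begin{lem}\label{lem-taylor}
\begin{enumerate}
\item[(1)] Let $F$ be a translation invariant kernel with $p=0$ and $m$ even. Suppose that $F$ is invariant under $x\mapsto-x$ and has zero integral in each position. If $\tau\le\sigma$, then $\|F\|_\tau\lesssim(\lambda_\tau/\lambda_\sigma)^m\|F\|_\sigma$. For $m=2$ the same holds for $|\cdot|$, and the assumptions are then needed only for almost all times.
\item[(2)] Let $F=F(x)$ and $D_\ell\ge0$. Then $|\cT_\ell F|_\tau\lesssim(1+\lambda_\tau/\lambda_\sigma)^{\lfloor D_\ell\rfloor}|F|_\sigma$. If $\tau\le\sigma$, then $|(1-\cT_\ell)F|_\tau\lesssim(\lambda_\tau/\lambda_\sigma)^{\lfloor D_\ell\rfloor+1}|F|_\sigma$.
\item[(3)] A convolution kernel can be written as $F=\dirac(t)\bar F+\partial_t\tilde F$, with $|\bar F|_\tau+\omega|\tilde F|_\tau\lesssim|F|_\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim in (2) holds because the coefficients of $\cT_\ell F$ are $\int F$ and $-i\int F\sin x_i$, while $|\phi_Nk_i|_\tau\lesssim\lambda_\tau$. For the other claims in (1) and (2), we may assume that $\kappa\tau\le N/16$, since otherwise $\lambda_\tau$ and $\lambda_\sigma$ are comparable. We may also replace $F$ by $P_\sigma F$, formed with $2\kappa$. The kernel $\pi$ of the multiplier $\chi(|k|/\kappa\tau)$ is a trigonometric polynomial, and its derivatives have weighted mass $O(\lambda_\tau^{|\gamma|})$.

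For (1), consider $\int F\prod_a\pi(y_a-x_a)\,dx$. For $a\ge2$ we may replace $\pi(y_a-x_a)$ by $\pi(y_a-x_a)-\pi(y_a-x_1)$. The product then vanishes to the odd order $m-1$ in $v=(x_a-x_1)_a$. We may symmetrize it under $v\mapsto-v$, after which it vanishes to order $m$. Its weighted mass in $y$ is then $\lesssim(\lambda_\tau|v|)^m(1+\lambda_\tau|v|)^K$, which proves (1).

For (2), apply Taylor's formula to $\pi(y-x)-\pi(y)$ if $D_\ell<1$, and to $\pi(y-x)-\pi(y)+\sum_i\sin(x_i)\partial_i\pi(y)$ if $D_\ell=1$.

For (3), take $\tilde F(t)=-F((t,\infty))$ for $t>0$ and $\tilde F(t)=F((-\infty,t])$ for $t<0$.
\end{proof}

\begin{thebibliography}{FMRS}
\bibitem[BFS]{BFS} D.~Brydges, J.~Fr\"ohlich and A.~Sokal, \emph{A new proof of the existence and nontriviality of the continuum $\varphi^4_2$ and $\varphi^4_3$ quantum field theories}, Comm. Math. Phys. \textbf{91} (1983).
\bibitem[BRS]{BRS} R.~Brower, C.~Rebbi and D.~Schaich, \emph{Hybrid Monte Carlo simulation of graphene on the hexagonal lattice}, arXiv:1101.5131.
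\bibitem[CI]{CI} P.~Chaix and D.~Iracane, \emph{From quantum electrodynamics to mean-field theory I}, J. Phys. B \textbf{22} (1989).
\bibitem[DFG]{DFG} F.~C.~De Vecchi, L.~Fresta and M.~Gubinelli, \emph{A stochastic analysis of subcritical Euclidean fermionic field theories}, arXiv:2210.15047.
\bibitem[Di]{Di} J.~Dimock, \emph{Ultraviolet stability for QED in $d=3$}, Ann. Henri Poincar\'e \textbf{23} (2022).
\bibitem[Du]{Du} P.~Duch, \emph{Flow equation approach to singular stochastic PDEs}, arXiv:2109.11380.
\bibitem[Dy]{Dy} F.~J.~Dyson, \emph{Divergence of perturbation theory in quantum electrodynamics}, Phys. Rev. \textbf{85} (1952).
\bibitem[FMR]{FMR} S.~Fabbri, V.~Mastropietro and B.~Renzi, \emph{Non-perturbative renormalization for lattice massive QED$_2$: the ultraviolet problem}, arXiv:2602.03705.
\bibitem[FMRS]{FMRS} J.~Feldman, J.~Magnen, V.~Rivasseau and R.~S\'en\'eor, \emph{A renormalizable field theory: the massive Gross--Neveu model in two dimensions}, Comm. Math. Phys. \textbf{103} (1986).
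\bibitem[FP]{FP} J.~Fr\"ohlich and Y.~M.~Park, \emph{Correlation inequalities and the thermodynamic limit for classical and quantum continuous systems}, Comm. Math. Phys. \textbf{59} (1978).
\bibitem[GK]{GK} K.~Gaw\c{e}dzki and A.~Kupiainen, \emph{Gross--Neveu model through convergent perturbation expansions}, Comm. Math. Phys. \textbf{102} (1985).
\bibitem[GLS]{GLS} P.~Gravejat, M.~Lewin and \'E.~S\'er\'e, \emph{Ground state and charge renormalization in a nonlinear model of relativistic atoms}, Comm. Math. Phys. \textbf{286} (2009).
\bibitem[GM]{GM} M.~Gubinelli and S.-J.~Meyer, \emph{The FBSDE approach to sine-Gordon up to $6\pi$}, arXiv:2401.13648.
\bibitem[GMP]{GMP} A.~Giuliani, V.~Mastropietro and M.~Porta, \emph{Lattice quantum electrodynamics for graphene}, Ann. Physics \textbf{327} (2012).
\bibitem[HK]{HK} F.~Hiai and H.~Kosaki, \emph{Means for matrices and comparison of their norms}, Indiana Univ. Math. J. \textbf{48} (1999).
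\bibitem[HLSe]{HLSe} C.~Hainzl, M.~Lewin and \'E.~S\'er\'e, \emph{Self-consistent solution for the polarized vacuum in a no-photon QED model}, J. Phys. A \textbf{38} (2005).
\bibitem[HLSo]{HLSo} C.~Hainzl, M.~Lewin and J.~P.~Solovej, \emph{The mean-field approximation in quantum electrodynamics: the no-photon case}, Comm. Pure Appl. Math. \textbf{60} (2007).
\bibitem[HLSp]{HLSp} C.~Hainzl, M.~Lewin and C.~Sparber, \emph{Ground state properties of graphene in Hartree--Fock theory}, J. Math. Phys. \textbf{53} (2012).
\bibitem[KKS]{KKS} G.~Keller, C.~Kopper and M.~Salmhofer, \emph{Perturbative renormalization and effective Lagrangians in $\Phi^4_4$}, Helv. Phys. Acta \textbf{65} (1992).
\bibitem[MF]{MF} E.~McCann and V.~I.~Fal'ko, \emph{Landau-level degeneracy and quantum Hall effect in a graphite bilayer}, Phys. Rev. Lett. \textbf{96} (2006).
\bibitem[Po]{Po} J.~Polchinski, \emph{Renormalization and effective Lagrangians}, Nuclear Phys. B \textbf{231} (1984).
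\bibitem[Sa]{Sa} M.~Salmhofer, \emph{Renormalization: An Introduction}, Springer, 1999.
\bibitem[We]{We} C.~Wetterich, \emph{Exact evolution equation for the effective potential}, Phys. Lett. B \textbf{301} (1993).
\end{thebibliography}

\end{document}
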